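\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\fn}[1]{\Vert #1\Vert_{\mathrm F}}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}
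\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}

\title[Comparison for nonidentical psd summands]{Gaussian comparison for the minimum eigenvalue\\ of a sum of nonidentical random psd matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tropp compared the minimum eigenvalue of a sum of iid random positive-semidefinite matrices with that of a Gaussian matrix, up to an error of order $\sigma\sqrt{\log d}$. Here $\sigma^2$ is the weak variance and $d$ is the dimension. He conjectured that the summands need only be independent. We prove the comparison for all independent summands with two moments, with an error of order at most $\sigma\log d$. The best earlier error can be as large as $\sigma d^{1/4}\sqrt{\log d}$. When the means of the summands commute, or when each mean is small, we obtain the conjectured order $\sigma\sqrt{\log d}$, which is optimal. We also show that the trace exponential inequality behind the iid theorem is false for nonidentical summands. Our proof replaces it with weighted resolvent estimates.
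\end{abstract}

\maketitle

\section{Motivation}

A sum of independent nonnegative random variables has a Gaussian lower tail, however heavy its upper tail may be. Tropp \cite{Tro25} found a matrix version of this principle for iid positive-semidefinite (\emph{psd}) summands. This paper treats summands with different distributions. They arise in stratified sampling and in covariance estimation from heterogeneous data.

\subsection{Intuition: Poisson samples}

Suppose that each summand is replaced by a Poisson number of independent copies. The result is a sum of fixed psd matrices with independent weights, and Stahl's theorem \cite{Sta13} compares such a sum with a Gaussian matrix. For iid summands, the replacement costs only a factor of two in probability, because only the total number of copies matters. For $n$ different distributions, the same argument must control $n$ separate counts, and its cost is exponential in $n$.

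\subsection{The cost of drawing exactly one sample}

We measure the cost in another way. View a random matrix as a multiplication operator on random vectors, and split each random vector into components according to the set $S$ of summands on which they depend. Up to a term with a favorable sign, the original sum differs from a Poisson model by an operator that multiplies the component $S$ by a constant times $\sum_{i\in S}\E W_i$. This operator has a large norm. We show that it is small on all the components that influence the minimum eigenvalue.

\subsection{Roadmap}

Section~\ref{sec:main} states the results and discusses related work. Section~\ref{sec:back} lists the facts that we cite. Section~\ref{sec:ex} contains an application and two examples. Sections~\ref{sec:model}--\ref{sec:res} prove the main theorem.

\subsection{Notation}

Matrices may be real or complex. We work over $\C$, which covers both cases. We write $\norm{\cdot}$ for Hilbert space norms and operator norms, $\fn{\cdot}$ for the Frobenius norm, and $\preceq$ for the psd order. For a family $(A_i)$ and a set $S\subseteq[n]$, put $A_S=\sum_{i\in S}A_i$. We abbreviate $S+i=S\cup\{i\}$ and $S-i=S\setminus\{i\}$. For a random vector $h$ and a random psd matrix $G$, put $\norm{h}_G^2=\E\ip{h}{Gh}$. The letter $C$ denotes a universal constant that may change from line to line, while $c_0,c_1,\dots$ are fixed universal constants.

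\section{Main results and related work}\label{sec:main}

\subsection{Gaussian comparison: Sum of independent psd matrices}

Let $W_1,\dots,W_n$ be independent random psd matrices of dimension $d$, with $\E\norm{W_i}^2<\infty$ and means $A_i=\E W_i$. Let $X_1,\dots,X_n$ be independent self-adjoint Gaussian matrices with
\[
\E X_i=A_i\quad\text{and}\quad \Var[\Tr MX_i]=\E(\Tr MW_i)^2\quad\text{for all self-adjoint $M$.}
\]
For a fixed self-adjoint matrix $\Delta$, define
\begin{equation}\label{eq:models}
Y=\Delta+\sum_{i=1}^nW_i\qquad\text{and}\qquad Z=\Delta+\sum_{i=1}^nX_i .
\end{equation}
The weak variance of $Z$, which we assume is nonzero, is
\[
\sigma^2=\max_{\norm{x}=1}\Var[x^*Zx]=\max_{\norm{x}=1}\sum_{i=1}^n\E(x^*W_ix)^2 .
\]
Put $\ell=\log(2d)$. For iid summands, \cite[Thm.~2.3]{Tro25} gives $\E\lmin(Y)\ge\E\lmin(Z)-\sigma\sqrt{2\ell}$, together with a tail bound. Conjecture~2.4 of that paper asks for similar statements when the summands are only independent.

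Our result involves two statistics of the means:
\[
R=\max_i\norm{A_i}\qquad\text{and}\qquad \nu=\sigma^{-2}\Big\Vert\sum_{i=1}^nA_i^2\Big\Vert .
\]

\begin{theorem}[Comparison: Sum of independent psd matrices]\label{thm:main}
There is a universal constant $C$ for which the matrices \eqref{eq:models} satisfy
\begin{equation}\label{eq:main}
\E\lmin(Y)\ge\E\lmin(Z)-\mathrm{err},\qquad
\mathrm{err}=C\min\Big\{\sigma\sqrt{\ell\,\log(\e+\nu)},\ \ \sigma\sqrt\ell+R\ell\Big\}.
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:tail}
\Prob{\lmin(Y)<\E\lmin(Z)-\mathrm{err}-t}\le\e^{-t^2/(4\sigma^2)} .
\end{equation}
\end{theorem}

The proof begins in Section~\ref{sec:model}. Both statistics can be eliminated from the bound.

\begin{corollary}[Size of the error]\label{cor:main}
In Theorem~\ref{thm:main}:
\begin{enumerate}
\item In every case, $\mathrm{err}\le C\sigma\log(2d)$ and $\mathrm{err}\le C\sigma\sqrt{\log(2d)\log(\e+n)}$.
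\item If the means $A_i$ commute, or if $R\le\sigma/\sqrt{\ell}$, then $\mathrm{err}\le C\sigma\sqrt{\log(2d)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Jensen's inequality gives $\sum_i(x^*A_ix)^2\le\sigma^2$ for each unit vector $x$. Hence $R\le\sigma$ and $\nu\le n$. If the means commute, a common eigenbasis shows that $\nu\le1$.
\end{proof}

Part (2) is the conjecture, up to the value of the constant, for these two classes. It puts no condition on the random matrices $W_i$ beyond their means and the finiteness of their second moments.

\subsection{Two obstructions}

The error in Corollary~\ref{cor:main}(2) has the optimal order. In addition, the proof of the iid theorem cannot be carried over. That proof rests on the inequality $\E\Tr\e^{-\theta Y}\le2\,\E\Tr\e^{-\theta Z}$, which fails in our setting even if $2$ is replaced by a larger constant.

\begin{proposition}[Obstructions]\label{prop:obs}
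There is a constant $c>0$ such that, for each $d=2^r$ with $r\ge1$:
\begin{enumerate}
\item some model \eqref{eq:models} with commuting means has $\E\lmin(Y)\le\E\lmin(Z)-c\,\sigma\sqrt{\log d}$;
\item some model \eqref{eq:models} has $\E\Tr\e^{-Y}\ge d^{\,c}\;\E\Tr\e^{-Z}$.
\end{enumerate}
\end{proposition}

Section~\ref{sec:obs} gives the examples. They use a psd shift $\Delta$. The shift can be removed in the limit by splitting it into many equal deterministic summands.

\subsection{What remains open}

We do not prove the conjecture in full. When the means are far from commuting and some have norm much larger than $\sigma/\sqrt\ell$, our error exceeds the conjectured one by a factor of order at most $\sqrt{\log d}$. We do not know whether this factor is needed. Our constant $C$ is also large, and we do not recover the value $\sqrt2$ from the iid theorem.

\subsection{Related work}

\subsubsection{Comparison theorems}
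The strongest earlier bound that we know is in Tropp's sequel \cite[Cor.~1.3]{Tro26}. Since $W_i-A_i\succeq-RI$, that result and the monotonicity of Gaussian models give
\begin{equation}\label{eq:sota}
\E\lmin(Y)\ge\E\lmin(Z)-\sqrt{2\big(\tfrac13R\phi+\sigma^2\big)\log d}-\tfrac13R\log d,
\end{equation}
where $\phi=\E\lambda_{\max}(Z-\E Z)$. Theorem~\ref{thm:main} removes the term $R\phi$ and reduces the cost of $R\log d$. The fluctuation $\phi$ can have order $\sigma\sqrt d$, so the gain can be a power of the dimension; see Section~\ref{sec:app}. On the other hand, \cite{Tro26} has explicit constants, allows summands that are not psd, and can use the smaller Gaussian model with the same covariance as $Y$. Neither theorem contains the other. The universality theorems of Brailovskaya \& van Handel \cite{BvH24} are two-sided, but their errors involve the norms of the summands and a positive power of the matrix variance.

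\subsubsection{Sources of the method}
Poissonization and the Gaussian comparison for weighted sums come from \cite{Tro25}. Operator models on product spaces and Fock spaces were recently used for matrix concentration by Heidary \cite{Hei26} and by Bandeira et al.\ \cite{BKN26}. Conjugating an operator by a weight is the method of Combes \& Thomas \cite{CT73} and Agmon \cite{Agm82}. Tracking a property of the set of variables on which a vector depends resembles Zhandry's compressed oracle technique \cite{Zha19}. Allowing a few exceptional coordinates, as we do in Section~\ref{sec:theta}, is an idea from Talagrand's work on product measures \cite{Tal95}.

\section{Background}\label{sec:back}

The first fact is the comparison for weighted sums from \cite[Sec.~8]{Tro25}. It is our only use of Stahl's theorem.

\begin{fact}[Weighted psd sums]\label{fact:weighted}
Let $M_j$ be fixed psd matrices, and let $M$ be self-adjoint. Let $w_j\ge0$ be independent square-integrable random variables, and let $\gamma_j$ be independent standard normal variables. For $\theta\ge0$,
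\[
\E\Tr\exp\Big(-\theta\Big[M+\sum_j(w_j-\E w_j)M_j\Big]\Big)\le
\E\Tr\exp\Big(-\theta\Big[M+\sum_j\gamma_j(\E w_j^2)^{1/2}M_j\Big]\Big).
\]
\end{fact}

\begin{fact}[Concentration]\label{fact:conc}
\leavevmode
\begin{enumerate}
\item For $\theta\ge0$, we have $\E\,\e^{\theta(\E\lmin(Z)-\lmin(Z))}\le\e^{\theta^2\sigma^2/2}$; see \cite[Sec.~3]{Tro25}.
\item Let $F$ be a function of independent random variables, and let $F^{(i)}$ be its value after the $i$th variable is resampled. Suppose that $\sum_i\E'(F^{(i)}-F)_+^2\le v$ almost surely, where $\E'$ averages over the resampled variables. Then $\Var F\le v$ and $\Prob{F<\E F-t}\le\e^{-t^2/(4v)}$; see \cite[Thm.~3.1]{BLM13} and \cite[Cor.~3]{BLM03}.
\end{enumerate}
\end{fact}

We often use the following consequences of the definition of $\sigma$, convexity, and the Cauchy--Schwarz inequality. For psd $\rho$ and a real vector $y$,
\begin{equation}\label{eq:sigma}
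\sum_i\E(\Tr\rho W_i)^2\le\sigma^2(\Tr\rho)^2,\qquad
\Big\Vert\sum_iy_iA_i\Big\Vert\le\sigma\norm{y},\qquad
\norm{A_S}\le\sigma\sqrt{|S|}.
\end{equation}

\section{Application and examples}\label{sec:ex}

\subsection{Application: Stratified sampling from a design}\label{sec:app}

Unit vectors $u_1,\dots,u_N\in\C^d$ form a projective $2$-design if
\[
\frac1N\sum_j(u_j^*Mu_j)^2=\frac{\fn{M}^2+(\Tr M)^2}{d(d+1)}\quad\text{for all self-adjoint $M$.}
\]
In that case $N^{-1}\sum_ju_ju_j^*=d^{-1}I$. Partition the design in any way into $n=\beta d$ strata of equal size. Independently draw one uniformly random vector from each stratum, and let $Y$ be the sum of the corresponding rank-one projectors. Whatever the partition,
\[
Z\sim\beta I+\sqrt{\beta/(d+1)}\,(G+\gamma I)\qquad\text{and}\qquad\sigma^2=2\beta/(d+1).
\]
Here $G$ is a GUE matrix whose entries have unit variance, and $\gamma$ is an independent standard normal variable. Since $\E\lmin(G)\ge-2\sqrt d$, Corollary~\ref{cor:main} gives
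\[
\E\lmin(Y)\ge\beta-2\sqrt\beta-C\sqrt{\beta/d}\,\log(2d).
\]
For example, let $d$ be a power of two, take $d+1$ mutually unbiased bases, and split each basis into pairs. Then $\sigma=1$, $R=1/2$ and $\phi\asymp\sqrt d$. The error in \eqref{eq:sota} has order $d^{1/4}\sqrt{\log d}$, while the error in \eqref{eq:main} has order $\log d$.

\subsection{Proof of Proposition~\ref{prop:obs}}\label{sec:obs}

Given a $2\times2$ model with one summand, let $r$ independent copies act on the $r$ factors of $(\C^2)^{\otimes r}$, and add them. In both $Y$ and $Z$, the minimum eigenvalues add and the trace exponentials multiply. The weak variance is multiplied by $r$. So it suffices to find strict inequalities when $d=2$.

For (1), take $\Delta=\diag(0,5)$ and $W=\diag(w,0)$, where $w=10$ with probability $1/100$ and $w=0$ otherwise. Then $\E\lmin(Y)=0.05$, while $\E\lmin(Z)=\E\min\{0.1+\gamma,5\}>0.09$.

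For (2), take $\Delta=\diag(0,b)$ with $b$ large, and put $\epsilon=b^{-3}$. Let $W=\diag(0,2)$ with probability $1/2$, and let $W=\left[\begin{smallmatrix}\epsilon&\pm\sqrt\epsilon\\ \pm\sqrt\epsilon&1\end{smallmatrix}\right]$ with probability $1/4$ for each sign. If $|x|,|y|\le1$ and $|z|\le b/4$, the formula for the eigenvalues of a $2\times2$ matrix gives
\[
\Tr\exp\left(-\begin{bmatrix}x&y\\y&b+z\end{bmatrix}\right)
=1-x+\frac{y^2}{b}-\frac{y^2z}{b^2}+O\Big(x^2+y^4+\frac{y^2(1+z^2)}{b^3}+\e^{-3b/4}\Big).
\]
Apply this to the entries of $W$ and to those of its Gaussian counterpart. In the Gaussian case, the excluded event contributes $O(\e^{-cb^2})$. In both cases $\E x=\E y^2=\epsilon/2$, and the remainder has mean $O(b^{-6})$. For $W$, we have $\E y^2z=\epsilon/2$. For the Gaussian matrix, $y$ and $z$ are independent, so $\E y^2z=3\epsilon/4$. Therefore
\[
\E\Tr\e^{-Y}-\E\Tr\e^{-Z}=\tfrac14b^{-5}+O(b^{-6})>0.\qed
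\]

\section{Gaussian comparison: An operator model}\label{sec:model}

Theorem~\ref{thm:main} follows from a normalized statement.

\begin{proposition}[Normalized comparison]\label{prop:norm}
Let $k\ge\log(2d)$ be an integer, and let $m\ge k$. Suppose that $A_i=B_i+D_i$ with $B_i,D_i$ psd, and that
\begin{equation}\label{eq:hyp}
\sigma^2\le\frac1m,\qquad\max_i\norm{B_i}\le\frac1{2k},\qquad\Big\Vert\sum_iD_i\Big\Vert\le\e^{m/k}.
\end{equation}
Then $\E\lmin(Y)\ge\E\lmin(Z)-C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:norm}]
Take $k=\lceil\ell\rceil\le2\ell$. We apply the proposition twice, each time after dividing all the matrices by a scale $a$.

First take $m=k$, $B_i=A_i$, $D_i=0$ and $a=\sigma\sqrt k+2Rk$. This gives the second bound in \eqref{eq:main}.

Next take $m=k\log(\e+\nu)$ and $a=2\sigma\sqrt m$. With $\tau=\sigma/\sqrt k$, set $D_i=(A_i-\tau I)_+$ and $B_i=A_i-D_i$. Then $\norm{B_i}\le\tau\le a/(2k)$. Also $D_i\preceq A_i^2/(4\tau)$, so $\norm{\sum_iD_i}\le\nu a$. This gives the first bound.

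Finally, let $x$ be a unit eigenvector for $\lmin(Y)$. Replacing $W_i$ by an independent copy $W_i'$ increases $\lmin(Y)$ by at most $x^*W_i'x$. So Fact~\ref{fact:conc}(2) applies with $v=\sigma^2$, and \eqref{eq:tail} follows.
\end{proof}

\subsection{Overview}

The rest of the paper proves Proposition~\ref{prop:norm}, and \eqref{eq:hyp} is in force throughout. Put $z_*=\E\lmin(Z)$. We may assume that each $W_i$ takes finitely many values. Indeed, conditioning on increasing finite $\sigma$-algebras preserves positivity and the means, does not increase $\sigma$, and gives convergence in $L_2$. All the spaces below are then finite dimensional.

We realize a noisy version of $Y$ inside an operator $Y_\circ+\cQ-\cV$. Here $Y_\circ$ is nearly a Poisson model, and $\cQ,\cV$ are positive operators. We then expand the resolvent of this operator in powers of $\cV$. One weight (Section~\ref{sec:theta}) keeps the expansion away from outcomes where $\lmin(Y_\circ)$ is unusually small. Two more weights (Section~\ref{sec:sets}) keep it away from components where $\cV$ is large.

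\subsection{Step 1: The reference model}

Fix a large integer $r\ge20$. For each $i$, consider $r$ independent slots. Each slot is empty with probability $1-4/r$, and otherwise it holds an independent copy of $W_i$. Let $U_i$ be half the sum of the contents of the slots, so that $\E U_i=2A_i$. Let $\Omega_i$ be the finite probability space that records the slots and one extra independent random sign $\zeta_i'$. On $\Omega=\prod_i\Omega_i$, define
\[
Y_\circ=\E Y+\sum_i(U_i-2A_i)\qquad\text{and}\qquad\lambda(\omega)=\lmin(Y_\circ(\omega)).
\]
Let $o\in\Omega_i$ be the point where all slots are empty and $\zeta_i'=1$. Then $U_i(o)=0$, and $o$ has probability at least $p_0=\e^{-5}/2$. Write $\omega^T$ for the result of setting $\omega_i=o$ for all $i\in T$, and put $\omega^i=\omega^{\{i\}}$. For $F\ge0$ and a unit vector $x$,
\begin{equation}\label{eq:atom}
\E F(\omega^T)\le p_0^{-|T|}\,\E F(\omega)\qquad\text{and}\qquad\sum_i\E(x^*U_ix)^2\le5\sigma^2.
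\end{equation}

\begin{lemma}[Reference model: Lower tail]\label{lem:ref}
For all large $r$, we have $\E\,\e^{2m(z_*-\lambda)}\le\e^{3m}$.
\end{lemma}

\begin{proof}
Suppose that $W_i$ takes the value $W_{ia}$ with probability $\mu_{ia}$. As $r\to\infty$, the matrix $Y_\circ$ converges in law to
\[
Y_\infty=\E Y+\tfrac12\sum_{i,a}(N_{ia}-4\mu_{ia})W_{ia},
\]
where the $N_{ia}$ are independent Poisson variables with means $4\mu_{ia}$. These matrices have a common deterministic lower bound, so $\E\Tr\e^{-2mY_\circ}\to\E\Tr\e^{-2mY_\infty}$.

Split each $N_{ia}$ into $q$ iid Poisson parts. Their second moments add up to $4\mu_{ia}+16\mu_{ia}^2/q$. Apply Fact~\ref{fact:weighted} and let $q\to\infty$ to get $\E\Tr\e^{-2mY_\infty}\le\E\Tr\e^{-2mZ}$. By Fact~\ref{fact:conc}(1), the last quantity is at most $d\,\e^{-2mz_*+2m}$. Finally, $2d\le\e^m$.
\end{proof}

\subsection{Step 2: Lifting the original model}

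Fix such an $r$, and put $s=\sqrt{1-4/r}$. With new independent random signs $\zeta_i$, define
\[
H_i=W_i-A_i+s\zeta_iA_i\qquad\text{and}\qquad Y'=\E Y+\sum_iH_i.
\]
Since $\lmin$ is concave, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\lmin(Y)\ge\E\lmin(Y').
\end{equation}
We identify a random matrix with its multiplication operator on random vectors. Let $\E_i$ average over the $i$th coordinate, and put $\cN_i=1-\E_i$.

\begin{lemma}[Lifting]\label{lem:lift}
There are universal constants $c_0,C\ge1$ with the following property. There is an isometry $\cJ$ from random vectors depending on $(W_i,\zeta_i)_{i\le n}$ into $L_2(\Omega;\C^d)$ that fixes constants and satisfies $\cJ\cN_i=\cN_i\cJ$. There are also operators $\cQ_i$, each acting only on $\C^d\otimes L_2(\Omega_i)$, such that
\begin{equation}\label{eq:Qi}
\tfrac13\,\cN_i(U_i+A_i)\cN_i\preceq\cQ_i\preceq C\,\cN_i(U_i+A_i)\cN_i .
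\end{equation}
With $\cQ=\sum_i\cQ_i$ and $\cV=c_0\sum_iA_i\cN_i$, the operator $\cY=Y_\circ+\cQ-\cV$ satisfies $\cY\cJ=\cJ Y'$.
\end{lemma}

\begin{proof}
Work with one index, and drop it from the notation. For a function $g$ of $W$, let $\mathsf Sg$ be half the sum of the values of $g$ over the occupied slots. Let $N$ count the occupied slots, and put $b=(N-4)/(2s)$, which has mean zero and variance one. Every function of $(W,\zeta)$ has the form $f=a+g+\zeta(a'+g')$, where $a,a'$ are constants and $g,g'$ are centered functions of $W$. Define
\[
\cJ f=a+\mathsf Sg+a'b+\zeta'\,\mathsf Sg'.
\]
The four terms are orthogonal, and $\mathsf S$ preserves the norm of a centered function. So $\cJ$ is an isometry. For a constant vector $v$,
\[
\cJ(Hv)=(U-\tfrac12NA+sbA)v=(U-2A)v.
\]
With $\mathcal P=1-\cJ\cJ^*$, set $\cM=\cJ H\cJ^*+6\,\mathcal PU\mathcal P$. Then $\cM\cJ=\cJ H$, and the self-adjoint operator $\cM-(U-2A)$ annihilates constants.

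We now estimate $\cM$ on a centered vector $h$. Write $f=\cJ^*h=g+\zeta(a'+g')$, and put
\[
\alpha=\norm{h}_A^2,\qquad\beta=\norm{g}_W^2+\norm{g'}_W^2.
\]
Note that $\norm{f}_A^2=\norm{g}_A^2+\norm{g'}_A^2+\norm{a'}_A^2\le\alpha$. Since $\norm{f}_W^2=\norm{g}_W^2+\norm{a'+g'}_W^2$,
\begin{equation}\label{eq:l1}
\ip{h}{\cM h}=\norm{f}_W^2+6\norm{\mathcal Ph}_U^2+O(\alpha),\qquad\norm{f}_W=\sqrt\beta+O(\sqrt\alpha).
\end{equation}
Expanding the sums over the slots gives
\[
\norm{\mathsf Sg}_U^2=\tfrac12\norm{g}_W^2+2(1-1/r)\norm{g}_A^2,\qquad
\norm{a'b}_U^2=\tfrac12\E[Nb^2]\,\norm{a'}_A^2\le C\alpha .
\]
The vectors $\mathsf Sg$ and $\zeta'\mathsf Sg'$ are orthogonal for $\norm{\cdot}_U$. Hence
\begin{equation}\label{eq:l2}
\norm{\cJ f}_U=\sqrt{\beta/2}+O(\sqrt\alpha).
\end{equation}
By \eqref{eq:l1} and \eqref{eq:l2}, $\norm{h}_U\le2^{-1/2}\norm{f}_W+\norm{\mathcal Ph}_U+C\sqrt\alpha$. Because $\frac12+\frac16<\frac34$, the Cauchy--Schwarz inequality yields
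\begin{equation}\label{eq:l3}
\norm{h}_U^2\le\tfrac34\ip{h}{\cM h}+C\alpha .
\end{equation}

For the opposite bound, let $\bar h(W_0)$ be the average over slots $j$ of $\E[h\mid\text{slot $j$ holds $W_0$}]$. The definition of $\cJ$ gives $g=2(\bar h-\E\bar h)$. Jensen's inequality gives $\norm{\bar h}_W^2\le\frac12\norm{h}_U^2$. Also $\E\bar h=\frac14\E[Nh]$, so $\norm{\E\bar h}_A^2\le C\alpha$. The same argument with $\zeta'h$ in place of $h$ controls $g'$. Thus $\beta\le C(\norm{h}_U^2+\alpha)$. Together with \eqref{eq:l1} and \eqref{eq:l2}, this shows that
\begin{equation}\label{eq:l4}
\ip{h}{\cM h}\le C(\norm{h}_U^2+\alpha).
\end{equation}

Restore the index, and define $\cQ_i=\cM_i-(U_i-2A_i)+c_0A_i\cN_i$. For large $c_0$, the bounds \eqref{eq:l3} and \eqref{eq:l4} give \eqref{eq:Qi}. Finally, $\cY=\E Y+\sum_i\cM_i$, so the tensor product of the maps $\cJ_i$ has the required properties.
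\end{proof}

For $S\subseteq[n]$, let $\Pi_S=\prod_{i\in S}\cN_i\prod_{i\notin S}\E_i$, and write $u_S=\Pi_Su$. This is the Hoeffding decomposition of $u$. By \eqref{eq:Qi}, $\cQ_i=\cN_i\cQ_i\cN_i$, so $\cQ$ commutes with every $\Pi_S$. Moreover,
\begin{equation}\label{eq:V}
\cV u=c_0\sum_SA_Su_S\qquad\text{and}\qquad0\preceq\cV\preceq3c_0\cQ .
\end{equation}
We will use the energy norm $\tn{u}^2=\norm{u}^2+\ip{u}{\cQ u}$.

\section{Gaussian comparison: A weight on outcomes}\label{sec:theta}

\subsection{Step 3: Construction of the weight}

We need a function that dominates $m(z_*-\lambda)$ and changes little when one coordinate changes. For a parameter $\eps\in(0,1]$, define
\[
\Theta(\omega)=\Big(\max_{T\subseteq[n]}\big[m\,(z_*-\lambda(\omega^T))-\eps|T|\big]\Big)_+ .
\]

\begin{lemma}[Properties of the weight]\label{lem:theta}
We have $\Theta\ge m(z_*-\lambda)$ and $\E\,\e^{2\Theta}\le\e^{Cm/\eps^2}$. There are unit vectors $x(\omega)$ such that
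\begin{equation}\label{eq:phi}
0\le\varphi_i(\omega):=\Theta(\omega^i)-\Theta(\omega)\le\min\big\{\eps,\ m\,x(\omega^i)^*U_i(\omega_i)\,x(\omega^i)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim comes from $T=\emptyset$. Emptying a coordinate cannot increase $\lambda$, so $\varphi_i\ge0$. Adding $i$ to a set $T$ costs at most $\eps$, so $\varphi_i\le\eps$. Let $y(\omega)$ be a unit eigenvector for $\lambda(\omega)$. Put $x(\omega)=y(\omega^T)$, where $T$ is a maximizer at $\omega$. To obtain the last bound in \eqref{eq:phi}, use the maximizer at $\omega^i$ as a competitor at $\omega$, and test with $x(\omega^i)$.

Now let $T$ be a maximizer at $\omega$. For $i\in T$, comparison with $T-i$ gives
\[
\eps\le m\big(\lambda(\omega^{T-i})-\lambda(\omega^T)\big)\le m\,y(\omega^T)^*U_i(\omega_i)\,y(\omega^T).
\]
Consequently,
\[
\e^{2\Theta(\omega)}\le1+\sum_T\e^{2m(z_*-\lambda(\omega^T))}\prod_{i\in T}\Big(\frac m\eps\,y(\omega^T)^*U_i(\omega_i)\,y(\omega^T)\Big)^2 .
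\]
For a fixed vector $y$, put $q_i(y)=(m/\eps)^2\,\E(y^*U_iy)^2$. The coordinates in $T$ are independent of $\omega^T$, so we may average over them first. Then \eqref{eq:atom} gives
\[
\E\,\e^{2\Theta}\le1+\E\Big[\e^{2m(z_*-\lambda(\omega))}\prod_{i=1}^n\big(1+q_i(y(\omega))/p_0\big)\Big].
\]
The product is at most $\exp(5m/(p_0\eps^2))$, by \eqref{eq:atom} and \eqref{eq:hyp}. Apply Lemma~\ref{lem:ref}.
\end{proof}

\subsection{Step 4: Conjugation by the weight}

\begin{lemma}[Conjugation]\label{lem:conj}
Let $G_i=G_i(\omega_i)$ be psd operators on a finite-dimensional Hilbert space $\mathsf K$. Suppose that $\E G_i\preceq3G_i$ pointwise, and that $\sum_i\E\ip{v}{G_iv}^2\le10\sigma^2\norm{v}^4$ for $v\in\mathsf K$. Let $\cT_i$ act on $\mathsf K\otimes L_2(\Omega_i)$ with $0\preceq\cT_i\preceq\cN_iG_i\cN_i$. Put $\cT=\sum_i\cT_i$ and $\mathcal E(u)=\norm{u}^2+\sum_i\norm{\cN_iu}_{G_i}^2$. Then
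\[
\big|\ip{u}{(\e^{\Theta}\cT\e^{-\Theta}-\cT)v}\big|\le C\sqrt{\eps\,\mathcal E(u)\,\mathcal E(v)}\quad\text{for all $u,v\in L_2(\Omega;\mathsf K)$.}
\]
\end{lemma}

\begin{proof}
The function $\Theta(\omega^i)$ commutes with $\cT_i$, so $\e^\Theta\cT_i\e^{-\Theta}=\e^{-\varphi_i}\cT_i\e^{\varphi_i}$. Put $\alpha_i=\e^{\pm\varphi_i}-1$, and note that $|\alpha_i|\le2\varphi_i$. By the Cauchy--Schwarz inequality for the forms $\cT_i$, it suffices to prove, for either sign, that
\begin{equation}\label{eq:conj}
\sum_i\norm{\cN_i(\alpha_iu)}_{G_i}^2\le C\eps\,\mathcal E(u).
\end{equation}
Write $h^i(\omega)=h(\omega^i)$. The hypothesis $\E G_i\preceq3G_i$, Jensen's inequality and \eqref{eq:atom} imply that
\[
\norm{\cN_ih}_{G_i}\le3\norm{h}_{G_i}\qquad\text{and}\qquad\norm{h^i}_{G_i}^2\le3p_0^{-1}\norm{h}_{G_i}^2 .
\]
Since $u-u^i=\cN_iu-(\cN_iu)^i$, we get $\norm{\alpha_i(u-u^i)}_{G_i}\le C\eps\norm{\cN_iu}_{G_i}$.

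For the remaining part, \eqref{eq:phi} gives $\alpha_i^2\le4\eps m\,x(\omega^i)^*U_ix(\omega^i)$. Let $U_i',G_i'$ be evaluated at an independent copy of $\omega_i$. By \eqref{eq:atom},
\[
\sum_i\norm{\alpha_iu^i}_{G_i}^2\le\frac{4\eps m}{p_0}\,\E\sum_i\big(x(\omega)^*U_i'x(\omega)\big)\ip{u(\omega)}{G_i'u(\omega)}\le C\eps m\sigma^2\norm{u}^2 .
\]
The last step is Cauchy--Schwarz, conditional on $\omega$. Since $m\sigma^2\le1$, this proves \eqref{eq:conj}.
\end{proof}

We apply the lemma with $G_i=U_i+A_i$ to constant multiples of $\cQ$ and $\cV$. We also apply it to the operator
\[
\mathcal B=\sum_iB_i\otimes\cN_i\quad\text{on}\quad\C^{d\times d}\otimes L_2(\Omega;\C^d),
\]
where $G_i=B_i$ acts by left multiplication on the new factor $\C^{d\times d}$. The hypotheses follow from \eqref{eq:sigma} and \eqref{eq:atom}. We now fix $\eps$ as a universal constant, small enough that
\begin{equation}\label{eq:three}
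\begin{gathered}
\Re\ip{u}{\e^\Theta\cQ\e^{-\Theta}u}\ge\ip{u}{\cQ u}-\tfrac12\tn{u}^2,\qquad
|\ip{u}{\e^\Theta\cV\e^{-\Theta}v}|\le4c_0\tn{u}\,\tn{v},\\
\Re\ip{u}{\e^\Theta\mathcal B\e^{-\Theta}u}\ge-\tfrac12\norm{u}^2 .
\end{gathered}
\end{equation}

\section{Gaussian comparison: Weights on sets}\label{sec:sets}

Let $\psi$ be a function from subsets of $[n]$ to the nonzero vectors of a Hilbert space. Define
\[
w(S)=\norm{\psi(S)}^2,\qquad\delta_{S,i}=\norm{\psi(S+i)-\psi(S)}^2,\qquad\Psi u=\sum_S\psi(S)\otimes u_S .
\]
Operators on $L_2(\Omega;\C^d)$ act on the second factor of $\Psi u$. The map $\Psi$ commutes with $\cQ$ and $\cV$.

\begin{definition}[Admissible weight]
For $\kappa\ge2$, the function $\psi$ is \emph{admissible with constant $c_1$} if
\begin{gather}
\sum_{i\notin S}\frac{\delta_{S,i}^2}{w(S+i)}\,A_i\preceq c_1w(S)\,I\quad\text{for all $S$};\label{eq:W1}\\
\norm{\Psi}\le\e^{c_1m},\qquad\norm{\e^\Theta\Psi\e^{-\Theta}}\le\e^{c_1m},\qquad w(\emptyset)^{1/2}\le(c_1/\kappa)^k .\label{eq:W2}
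\end{gather}
\end{definition}

\subsection{Step 5: Commuting a weight with the reference model}

\begin{lemma}[Commutation]\label{lem:comm}
If $\psi$ satisfies \eqref{eq:W1}, then for all $u$,
\[
\big|\Re\ip{\Psi u}{\Psi Y_\circ u}-\ip{\Psi u}{Y_\circ\Psi u}\big|\le\tfrac12\ip{\Psi u}{\cQ\Psi u}+3c_1\norm{\Psi u}^2 .
\]
\end{lemma}

\begin{proof}
Apart from terms that commute with all $\Pi_S$, the operator $Y_\circ$ equals $\sum_i(\cN_iU_i\E_i+\E_iU_i\cN_i)$. A pair $(S,S+i)$ contributes $\Re\ip{u_{S+i}}{U_iu_S}$ to both inner products. Its coefficient is $w(S)+w(S+i)$ in the first and $2\Re\ip{\psi(S)}{\psi(S+i)}$ in the second. So the difference equals
\[
\sum_S\sum_{i\notin S}\delta_{S,i}\,\Re\ip{u_{S+i}}{U_iu_S}.
\]
Because $U_i$ is psd and $u_S$ does not depend on $\omega_i$,
\[
\delta_{S,i}\,|\ip{u_{S+i}}{U_iu_S}|\le\tfrac16\,w(S+i)\norm{u_{S+i}}_{U_i}^2+3\,\frac{\delta_{S,i}^2}{w(S+i)}\norm{u_S}_{A_i}^2 .
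\]
The first terms add up to $\frac16\sum_i\norm{\cN_i\Psi u}_{U_i}^2$, which we bound with \eqref{eq:Qi}. For the second terms, use \eqref{eq:W1}.
\end{proof}

\subsection{Step 6: A weight for the small parts}

\begin{lemma}[Rational weight]\label{lem:rat}
For each $\kappa\ge2$, there is an admissible weight, with a universal constant, such that $w(S)\ge4^{-k}$ whenever $\norm{B_S}>\kappa$.
\end{lemma}

\begin{proof}
Put $g(t)=((t+1)/(t+\kappa))^k$ and $\psi(S)=g(B_S)$, with the Frobenius norm. The function $g$ is increasing on $[0,\infty)$. So $w$ is increasing in $S$, and $w(S)\ge g(\kappa)^2\ge4^{-k}$ when $\norm{B_S}>\kappa$. Also $w(\emptyset)=d\kappa^{-2k}$ and $w\le d$.

Since $0\le g'\le kg$, we have $|g(t)-g(t')|^2\le k^2|t-t'|^2(g(t)^2+g(t')^2)$. Expanding in eigenbases of $B_S$ and $B_{S+i}$ gives
\[
\delta_{S,i}\le k^2\big(\fn{B_i\psi(S)}^2+\fn{B_i\psi(S+i)}^2\big)\le3k^2\fn{B_i\psi(S)}^2+2k^2\norm{B_i}^2\delta_{S,i}.
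\]
With $\norm{B_i}\le1/(2k)$, this implies that
\[
\delta_{S,i}\le3k\Tr[B_i\psi(S)^2]\le\tfrac32w(S)\le\tfrac32w(S+i).
\]
By \eqref{eq:sigma}, the left side of \eqref{eq:W1} is at most $\frac92k\sigma^2w(S)I\preceq\frac92w(S)I$.

Finally, $\Psi u=g(\mathcal B)(I\otimes u)$. Put $\cT=\e^\Theta\mathcal B\e^{-\Theta}$. By \eqref{eq:three},
\[
\norm{(\cT+\kappa)y}^2-\norm{(\cT+1)y}^2=(\kappa-1)\big(2\Re\ip{y}{\cT y}+(\kappa+1)\norm{y}^2\big)\ge0 .
\]
So $g(\cT)$ is a contraction, and $\norm{\e^\Theta\Psi\e^{-\Theta}}\le\sqrt d$.
\end{proof}

\subsection{Step 7: A weight for the large parts}

A single large matrix $D_i$ can change $D_S^k$ by a large factor. The next weight anticipates these changes by including all the discrete derivatives of $D_S^k$.

\begin{lemma}[Polynomial weight]\label{lem:poly}
Suppose that some $D_i\ne0$. For each $\kappa\ge2$, there is an admissible weight, with a universal constant, such that $w(S)\ge1$ whenever $\norm{D_S}>\kappa$.
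\end{lemma}

\begin{proof}
Let $p_j(s_1,\dots,s_n)$ be the multilinear matrix polynomial whose value at the indicator vector of $S$ is $(D_S/\kappa)^j$. Its degree is at most $j$. Let $x_T^j(S)$ be the value at that point of the mixed partial derivative $\partial_Tp_j$, and put $x_T=x_T^k$. Define
\[
\psi(S)=\big(4^{|T|}\fn{x_T(S)}^2\big)_{|T|\le k},\qquad\text{so that}\qquad w(S)=\sum_T16^{|T|}\fn{x_T(S)}^4 .
\]
This is positive because $p_k\ne0$. The term $T=\emptyset$ shows that $w(S)\ge1$ when $\norm{D_S}>\kappa$.

\emph{Increments.} Fix $S$ and $i\notin S$. The difference $x_T(S+i)-x_T(S)$ equals $x_{T+i}(S)$ when $i\notin T$, and it vanishes otherwise. Put
\[
y_i^4=\sum_{T\not\ni i}16^{|T|}\fn{x_{T+i}(S)}^4\le w(S)/16 .
\]
The Minkowski and Cauchy--Schwarz inequalities give
\[
w(S+i)^{1/4}\ge w(S)^{1/4}-y_i\ge\tfrac12w(S)^{1/4},\qquad
\delta_{S,i}^{1/2}\le2w(S)^{1/4}y_i+y_i^2\le3w(S)^{1/4}y_i .
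\]
Only sets with $|T|\le k$ contribute to $w$. So \eqref{eq:sigma} yields \eqref{eq:W1}:
\[
\sum_{i\notin S}\frac{\delta_{S,i}^2}{w(S+i)}A_i\preceq16\cdot81\sum_{i\notin S}y_i^4A_i\preceq81\sum_T16^{|T|}\fn{x_T(S)}^4A_T\preceq81\,\sigma\sqrt k\;w(S)I .
\]

\emph{Size.} If $q$ is multilinear, the multilinear reduction of $s_iq$ has $i$th derivative $q+(1-s_i)\partial_iq$. Therefore, at a fixed set $S$,
\[
\kappa\,x_T^{j+1}=(D_{S\setminus T}+D_{T\setminus S})\,x_T^j+\sum_{i\in T}D_i\,x^j_{T-i}.
\]
For $|T|\le k$, the first coefficient has norm at most $\norm{D_S}+\sigma\sqrt k$. For the sum, two applications of Cauchy--Schwarz give
\[
\Big\Vert\sum_{i\in T}D_ix^j_{T-i}\Big\Vert_{\mathrm F}^4
\le\norm{D_T}^2\Big(\sum_{i\in T}\fn{D_i^{1/2}x_{T-i}^j}^2\Big)^2
\le\sigma^2k^2\sum_{i\in T}\fn{D_i^{1/2}x^j_{T-i}}^4 .
\]
By \eqref{eq:sigma}, the right side, summed over $T$, is at most $\sigma^4k^2\sum_T\fn{x_T^j}^4$. Since $\sigma\sqrt k\le1$, each step multiplies $(\sum_T\fn{x_T^j}^4)^{1/4}$ by at most $(\norm{D_S}+2)/\kappa$. Hence
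\begin{equation}\label{eq:size}
w(S)^{1/4}\le\sqrt d\,\big(2(\norm{D_S}+2)/\kappa\big)^k .
\end{equation}
This gives the required bound on $w(\emptyset)$. With \eqref{eq:hyp}, it also gives $\norm{\Psi}\le\e^{Cm}$.

\emph{Conjugation.} The operator $\Psi$ is a polynomial of degree at most $2k$ in the $\cN_i$. So it only connects outcomes that differ in at most $2k$ coordinates. By \eqref{eq:phi}, the values of $\Theta$ at two such outcomes differ by at most $2k$. Thus $\Psi$ is block tridiagonal with respect to the sets $\{2kj\le\Theta<2k(j+1)\}$. It follows that $\norm{\e^\Theta\Psi\e^{-\Theta}}\le3\e^{4k}\norm{\Psi}$.
\end{proof}

The growth of \eqref{eq:size} with $\norm{D_S}$ is the only source of the factor $\log(\e+\nu)$ in Theorem~\ref{thm:main}. From now on, $c_1$ is a common admissibility constant for the two weights. It does not depend on $\kappa$.

\section{Gaussian comparison: The resolvent}\label{sec:res}

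\subsection{Step 8: An approximate solution}

\begin{lemma}[Approximate resolvent]\label{lem:approx}
There is a universal constant $c_4$ with the following property. For every $\kappa\ge2c_4$, there is a number $K(\kappa)$, depending only on $\kappa$, such that the following holds. For each $z\le z_*-K(\kappa)$ and each constant unit vector $v$, there are $u,e_1,e_2\in L_2(\Omega;\C^d)$ with
\[
(\cY-z)u=v-\cV e_1-e_2,\qquad\norm{u}\le3,\qquad\norm{e_1},\norm{e_2}\le(c_4/\kappa)^k,
\]
and $\ip{v}{u}$ is real.
\end{lemma}

\begin{proof}
Put $\Gamma=3c_1+1+2c_0\kappa^2$ and $K=K_1+\Gamma$, where $K_1$ is chosen below. Introduce the penalty function $\Lambda=(z_*-K_1-\lambda)_+$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:pen}
0\le\Lambda\le(\Theta/m-K_1)_+\le\e^{\Theta-K_1m}.
\end{equation}
For $z\le z_*-K$,
\[
\cL:=Y_\circ-z+\Lambda+\cQ\succeq\Gamma+\cQ .
\]
Define $u_0=\cL^{-1}v$ and $u_{j+1}=\cL^{-1}\cV u_j$, and put $u=u_0+\dots+u_k$. Since $\cY-z=\cL-\cV-\Lambda$, the required equation holds with $e_1=u_k$ and $e_2=\Lambda u$. Each operator $\cL^{-1}(\cV\cL^{-1})^j$ is self-adjoint, so $\ip{v}{u}$ is real. We bound the iterates in three stages.

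\emph{Rare outcomes.} By \eqref{eq:three}, $\Re\ip{y}{\e^\Theta\cL\e^{-\Theta}y}\ge\frac12\tn{y}^2$ for all $y$. Taking $y=\e^\Theta u_j$ and using \eqref{eq:three} again, we obtain
\[
\tn{\e^\Theta u_0}\le2\norm{\e^\Theta v}\qquad\text{and}\qquad\tn{\e^\Theta u_{j+1}}\le8c_0\tn{\e^\Theta u_j}.
\]
So Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:rare}
\norm{\e^\Theta u_j}\le\e^{c_2m}\quad\text{for $j\le k$},
\end{equation}
where $c_2$ does not depend on $\kappa$ or $K_1$. Now fix $K_1=2c_1+2c_2+2\log(2\kappa)$. By \eqref{eq:pen} and \eqref{eq:rare}, $\norm{e_2}\le(k+1)\kappa^{-2k}$.

\emph{Sets with a large sum.} Let $\psi$ be an admissible weight. For $j\le k$, the bounds \eqref{eq:W2}, \eqref{eq:pen} and \eqref{eq:rare} give
\[
\ip{\Psi u_j}{\Lambda\Psi u_j}+|\ip{\Psi u_j}{\Psi\Lambda u_j}|\le2\e^{(2c_1+2c_2-K_1)m}\le\tfrac12\kappa^{-2k}.
\]
Combine this with Lemma~\ref{lem:comm} and $\cL\succeq3c_1+1+\cQ$ to see that
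\[
\Re\ip{\Psi u_j}{\Psi\cL u_j}\ge\tfrac12\tn{\Psi u_j}^2-\tfrac12\kappa^{-2k}.
\]
We have $\Psi\cL u_0=\psi(\emptyset)\otimes v$ and $\Psi\cL u_{j+1}=\cV\Psi u_j$. By \eqref{eq:V},
\[
\tn{\Psi u_0}\le2(c_1/\kappa)^k+\kappa^{-k}\qquad\text{and}\qquad\tn{\Psi u_{j+1}}\le6c_0\tn{\Psi u_j}+\kappa^{-k}.
\]
Hence $\tn{\Psi u_j}\le(C/\kappa)^k$ for $j\le k$.

Let $\Pi$ be the sum of the projections $\Pi_S$ with $\norm{A_S}>2\kappa$. Each such set has $\norm{B_S}>\kappa$ or $\norm{D_S}>\kappa$. The components $u_S$ are orthogonal in the energy norm. So Lemmas~\ref{lem:rat} and~\ref{lem:poly} give
\begin{equation}\label{eq:bad}
\tn{\Pi u_j}\le(c_3/\kappa)^k\quad\text{for $j\le k$.}
\end{equation}

\emph{Contraction.} Put $a_j=\ip{u_j}{\cL u_j}^{1/2}$. Then $a_j\ge\tn{u_j}$, $a_j\ge\sqrt\Gamma\norm{u_j}$, and $a_0\le1$. Split $\cV$ according to $\Pi$ and use \eqref{eq:V}:
\[
a_{j+1}^2=\ip{u_{j+1}}{\cV u_j}\le2c_0\kappa\norm{u_{j+1}}\norm{u_j}+3c_0\tn{u_{j+1}}\,\tn{\Pi u_j}.
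\]
Since $\Gamma\ge2c_0\kappa^2$, the bound \eqref{eq:bad} yields $a_{j+1}\le a_j/\kappa+3c_0(c_3/\kappa)^k$. Therefore
\[
\norm{u_j}\le\kappa^{-j}+6c_0(c_3/\kappa)^k\quad\text{for $j\le k$.}
\]
The claimed bounds on $u,e_1,e_2$ follow once $c_4$ is large enough.
\end{proof}

\subsection{Step 9: Proof of Proposition~\ref{prop:norm}}

Put $\eta=1/(1000d)$. Take $z$ and $v$ as in Lemma~\ref{lem:approx}, and define
\[
f'=(Y'-z-\mathrm i\eta)^{-1}v\qquad\text{and}\qquad f=\cJ f'=(\cY-z-\mathrm i\eta)^{-1}v .
\]
By the resolvent identity, deleting $H_i$ from $Y'$ changes $f'$ pointwise by at most $\eta^{-2}\norm{H_i}$. The resulting vector does not depend on the $i$th coordinate. Also $\E\fn{H_i}^2\le\E\fn{W_i}^2\le\E(\Tr W_i)^2$. So \eqref{eq:sigma} gives
\[
\sum_i\norm{\cN_if}^2=\sum_i\norm{\cN_if'}^2\le\eta^{-4}d^2\sigma^2 .
\]
By \eqref{eq:V} and \eqref{eq:sigma},
\[
\norm{\cV f}^2\le c_0^2\sigma^2\sum_S|S|\,\norm{f_S}^2=c_0^2\sigma^2\sum_i\norm{\cN_if}^2\le c_0^2d^2\eta^{-4}.
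\]
Since $d\le\e^k$, we can fix a universal $\kappa$ so that the residual $e=\cV e_1+e_2$ satisfies
\[
|\ip{f}{e}|\le(c_0d\eta^{-2}+\eta^{-1})(c_4/\kappa)^k\le\eta/2 .
\]
The number $K=K(\kappa)$ is then universal as well. Pair the equation for $u$ with $f$:
\[
\ip{f}{v}=\ip{v+\mathrm i\eta f}{u}+\ip{f}{e}.
\]
The imaginary part of the left side has magnitude $\eta\norm{f}^2$, and $\ip{v}{u}$ is real. Therefore $\norm{f}^2\le3\norm{f}+\frac12$, which gives $\norm{f}^2\le10$. Sum over an orthonormal basis of vectors $v$ to reach
\[
\E\Tr\big[\big((Y'-z)^2+\eta^2\big)^{-1}\big]\le10d .
\]
In particular,
\begin{equation}\label{eq:small}
\Prob{|\lmin(Y')-z|\le\eta}\le20d\eta^2\quad\text{for every $z\le z_*-K$.}
\end{equation}

The matrices $H_i+2A_i$ are psd, and $\sum_i\E(x^*(H_i+2A_i)x)^2\le5\sigma^2$ for each unit vector $x$. As in the proof of \eqref{eq:tail}, Fact~\ref{fact:conc}(2) gives $\Var\lmin(Y')\le5\sigma^2\le5$. So $\lmin(Y')$ lies within distance $5$ of its mean with probability at least $4/5$.

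Suppose that $\E\lmin(Y')\le z_*-K-5$. Cover the interval of length $10$ around the mean by $5/\eta$ intervals of length $2\eta$. By \eqref{eq:small}, its probability is at most $100d\eta=1/10$, a contradiction. With \eqref{eq:jensen}, we conclude that
\[
\E\lmin(Y)\ge\E\lmin(Y')>\E\lmin(Z)-K-5 .\qed
\]

\begin{thebibliography}{BKN26}

\bibitem[Agm82]{Agm82} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

\bibitem[BKN26]{BKN26} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

\bibitem[BLM03]{BLM03} S.~Boucheron, G.~Lugosi, and P.~Massart. Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31 (2003), 1583--1614.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration inequalities}. Oxford University Press, 2013.

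\bibitem[BvH24]{BvH24} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34 (2024). arXiv:2201.05142.

\bibitem[CT73]{CT73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem[Hei26]{Hei26} D.~Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.

\bibitem[Sta13]{Sta13} H.~R. Stahl. Proof of the BMV conjecture. \emph{Acta Math.} 211 (2013), 255--290.

\bibitem[Tal95]{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\bibitem[Tro25]{Tro25} J.~A. Tropp. Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. arXiv:2501.16578, 2025.

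\bibitem[Tro26]{Tro26} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.

\bibitem[Zha19]{Zha19} M.~Zhandry. How to record quantum queries, and applications to quantum indifferentiability. In \emph{Advances in Cryptology, CRYPTO 2019}. Springer, 2019.

\end{thebibliography}

\end{document}
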